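\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue]{hyperref}

\let\Re\undefined
\let\Im\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\jac}[1]{\Big(\frac{#1}{\fd}\Big)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
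\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Toric reciprocity and canonical Hecke $L$-functions]
{Short Proofs of Toric Reciprocity and of the First Moment of Canonical
Hecke $L$-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.~Yang recently proved a toric spectral reciprocity formula over number
fields, and deduced from it an asymptotic formula for the first moment of
canonical Hecke $L$-functions over CM fields. We give short, independent
proofs of both theorems.

The reciprocity formula is the Mellin transform of an algebraic identity
between distributions on the adelic plane. The first moment follows from the
approximate functional equation and one character sum estimate, which we
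prove from Weil's bound for a quartic polynomial. We use no Eisenstein
series, stationary phase, large sieve or subconvexity theorem. Our error
term is smaller than Yang's in the weight and in the twisting conductor, and
we correct the main term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The canonical Hecke characters of an imaginary quadratic field govern the
arithmetic of Gross's elliptic $\mathbb{Q}$-curves \cite{Gro80}. The central
values of their $L$-functions were studied by Rohrlich and
Montgomery--Rohrlich \cite{Roh80, MR82}, the central derivatives by
Miller--Yang \cite{MY00}, and quadratic twists in all weights by Liu--Xu
\cite{LX04}. Asymptotic formulas for the average over the family appear in
the work of Kim--Masri--Yang \cite{KMY11} and Templier \cite{Tem10}.

Rohrlich \cite{Roh82} extended these characters to CM fields, where
Masri--Yang \cite{MY11} evaluated a first moment of central values by
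equidistribution of CM points. L.~Yang \cite{Yan26a} then obtained a formula
that is uniform in all parameters and holds away from the central point. He
first proves a reciprocity formula by expanding an Eisenstein series along
two tori. He then computes its degenerate terms and local Whittaker
transforms for a special section. Finally he bounds the dual side using
oscillatory integral estimates, the large sieve, and the subconvexity
theorem of \cite{Yan26b}, which rests on a relative trace formula. We know of
no other proof over a general base field.

Our aim is to prove the two main theorems of \cite{Yan26a} more simply. We
keep their labels, A and B. Both printed statements need corrections, which
are listed in Remarks \ref{rem:A} and \ref{rem:B}.

\subsection{Fourier Spectral Reciprocity}

Let $E=F(\sqrt{\tau})$ be any quadratic extension of a number field $F$, with
quadratic character $\eta$. Put
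\[
\iota(a+b\sqrt{\tau})=\begin{pmatrix}a&b\tau\\ b&a\end{pmatrix},\qquad
w=\begin{pmatrix}&1\\1&\end{pmatrix},\qquad
n(x)=\begin{pmatrix}1&x\\&1\end{pmatrix}.
\]
Take unitary Hecke characters $\mu,\omega$ of $F$ and a smooth section
$h(\cdot,s)$ of the representation
$\mu|\cdot|^s\boxplus\overline{\mu}\omega|\cdot|^{-s}$ of
$\mathrm{GL}_2(\A_F)$. For Hecke characters $\xi$ of $F$ and $\chi$ of $E$
with $\chi|_{\A_F^\times}=\overline{\omega}$, set
\begin{gather*}
h^{\Diamond}(g,s)=\int_{\A_F}h(wn(x)g,s)\,dx,\qquad
W(g,s)=\int_{\A_F}h(wn(x)g,s)\overline{\psi}(x)\,dx,\\
Z(\chi,s)=\int_{\A_F^\times\backslash\A_E^\times}
h(\iota(x),s)\chi(x)\,d^\times x,\\
\Psi(\xi,s,z)=\int_{\A_F^\times}W(\diag(y,1),s)\xi(y)|y|^z\,d^\times y.
\end{gather*}
All four are understood by meromorphic continuation. Write
$\CC_{E/F}=E^\times\A_F^\times\backslash\A_E^\times$, and let $\kappa_F$ be
the residue of $\zeta_F$ at $1$.

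\begin{thmx}\label{thmA}
In the strip $|\Re(s)|<1/2$ we have the identity of meromorphic functions
\begin{multline}\label{eq:A}
\sum_{\chi|_{\A_F^\times}=\overline{\omega}}
\frac{Z(\chi,s)}{\Vol(\CC_{E/F})}
=h(I_2,s)+h(w,s)+h^{\Diamond}(I_2,s)+h^{\Diamond}(w,s)\\
+\frac{1}{2\pi\kappa_F}\sum_{\xi\in\widehat{C}_F}
\int_{\mathbb{R}}\Psi(\xi,s,ir)\,dr.
\end{multline}
\end{thmx}

\begin{remark}[Normalizations]\label{rem:A}
In \cite{Yan26a} the volume of $\CC_{E/F}$ is taken to be $L(1,\eta)$. The
quotient of Tate's measures gives $2L(1,\eta)$, the value used in
\cite{Yan26c}. The left side of \eqref{eq:A} is independent of this choice.
Also, \cite{Yan26a} multiplies the two terms at $w$ by
$\prod_{v\mid\infty}\Gamma_{F_v}(1)$. This factor is $1$ when $F$ is totally
real, and it should be omitted in general.
\end{remark}

\subsection{The First Moment Formula}\label{sec:introB}

Now let $F$ be totally real of degree $d$ and discriminant $D_F$. Let $E/F$
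be a CM extension, unramified above $2$, with a CM type $\boldsymbol{\Phi}$.
Write $\fD$ for its relative different, $\fd$ for its relative discriminant,
and $D=N_F(\fd)$.

For $k\in\mathbb{Z}_{\geq0}$, let $X$ be the set of unitary canonical
characters of type $(2k+1)\boldsymbol{\Phi}$. These are the Hecke characters
of $E$ with conductor $\fD$, with restriction $\eta$ to $\A_F^\times$, and
with component $(z/|z|)^{2k+1}$ at each embedding in $\boldsymbol{\Phi}$.
When $D>4^d$, we have
\begin{equation}\label{eq:class}
|X|=2(2\pi)^{-d}(DD_F)^{1/2}L(1,\eta);
\end{equation}
see \S\ref{sec:family}. Let $\mu$ be a Hecke character of $F$ with $\mu^2=1$
and conductor $\ff$ prime to $\fd$. Put $\widetilde{\mu}=\mu\circ N_{E/F}$
and
\begin{gather*}
\gamma(s)=\big(DD_FN_F(\ff)\big)^s\,\Gamma_{\mathbb{C}}(k+1+s)^d,\qquad
\epsilon_{\mu,k}=(-1)^{kd}\mu_\infty(-1)\jac{2},\\
Q=1+k+|s|,\qquad q=N_F(\ff)\,Q^d.
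\end{gather*}
Here $(\frac{\cdot}{\fd})$ is the Jacobi symbol of $\OO_F/\fd$. A superscript
$(\ff)$ on an $L$-function removes the Euler factors at $\ff$.

\begin{thmx}\label{thmB}
For $0<\delta<1/2$ and $|\Re(s)|\leq\delta$, we have
\[
\sum_{\chi\in X}L(1/2+s,\widetilde{\mu}\chi)
=|X|\Big[L^{(\ff)}(1+2s,\eta)
+\epsilon_{\mu,k}\frac{\gamma(-s)}{\gamma(s)}L^{(\ff)}(1-2s,\eta)\Big]
+\mathcal{E},
\]
where
\begin{equation}\label{eq:error}
\mathcal{E}\ll_{F,\delta,\varepsilon}
D^{\frac{7}{16}+2\delta+\varepsilon}\,q^{\beta+\delta+\varepsilon}\,L(1,\eta),
\qquad \beta=\tfrac58.
\end{equation}
In the range $q\ll D^{3/8}$ one may take $\beta=\frac12$.
\end{thmx}

\begin{remark}[The Error Term]
The bound in \cite[Theorem B]{Yan26a} is
\[
D^{\frac{7}{16}+2\delta+\varepsilon}\,
Q^{\frac{15d}{16}+2\delta d+\varepsilon}\,
N_F(\ff)^{\frac{11}{16}+\delta+\varepsilon}\,L(1,\eta).
\]
It follows from \eqref{eq:error} for all values of the parameters.
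\end{remark}

\begin{remark}[The Main Term]\label{rem:B}
The main term printed in \cite{Yan26a} differs from ours in three ways. Its
sign lacks the symbol $(\frac{2}{\fd})$. It has $2^{-2sd}$ in place of
$\Gamma_{\mathbb{C}}(k+1-s)^d/\Gamma_{\mathbb{C}}(k+1+s)^d$. It has
$\pi^{-d}$ in place of the constant $2(2\pi)^{-d}$ in \eqref{eq:class}.

The printed version cannot hold. Take $F=\mathbb{Q}$,
$E=\mathbb{Q}(\sqrt{-p})$ with $p\equiv3\pmod 8$ a large prime, $k=0$ and
$\mu=\mathbf{1}$. The root number is $-1$, so every central value vanishes.
The printed main term at $s=0$ is $2\pi^{-1}p^{1/2}L(1,\eta)^2$, and by
Siegel's theorem this exceeds the error term when $\delta$ and $\varepsilon$
are small.
\end{remark}

\begin{cor}\label{cor}
Let $D>4^d$ and $q=N_F(\ff)(1+k)^d$. If $\epsilon_{\mu,k}=1$, the mean of
$L(1/2,\widetilde{\mu}\chi)$ over $X$ is
\[
2L^{(\ff)}(1,\eta)+O_{F,\varepsilon}
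\big(D^{-1/16+\varepsilon}q^{\beta+\varepsilon}\big).
\]
If $\epsilon_{\mu,k}=-1$, the mean of $L'(1/2,\widetilde{\mu}\chi)$ is, with
the same error,
\[
4(L^{(\ff)})'(1,\eta)+2L^{(\ff)}(1,\eta)
\Big[\log\frac{DD_FN_F(\ff)}{(2\pi)^d}+d\,\frac{\Gamma'}{\Gamma}(k+1)\Big].
\]
\end{cor}

This error saves a power of $D$ as soon as $q\leq D^{1/8-\varepsilon}$. The
corresponding range in \cite{Yan26a} is
$(1+k)^{15d}N_F(\ff)^{11}\leq D^{1-\varepsilon}$. We do not revisit the
applications to nonvanishing and to ranks given there, which combine the
first moment with results from other papers.

\subsection{Further Remarks}

\begin{remark}[Origins of the Proof of Theorem \ref{thmA}]
The idea of comparing Fourier inversion on the two tori is Yang's. Our other
tool is the formula of M\"untz \cite[\S2.11]{Tit86}, which Burnol
\cite{Brn04} discusses alongside Tate's thesis. The contribution here is the
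identity \eqref{eq:key}. Its six terms become the six terms of \eqref{eq:A}
through absolutely convergent integrals, so there is no contour to shift and
no residue to identify.
\end{remark}

\begin{remark}[Origins of the Proof of Theorem \ref{thmB}]
Over $\mathbb{Q}$, it is classical to average the approximate functional
equation and to apply Burgess's estimate \cite{Bur62, Bur63} in the real
part of the generator; see \cite{Roh80, MY00, LX04, Tem10}. Our closest model
is \cite{LX04}. There the sum is split into classes modulo $\ff$ and
Burgess's theorem is quoted for each class, which gives $\beta=3/4$ for
central values of fixed weight.

We run Burgess's argument itself, in the form given by Friedlander--Iwaniec
\cite{FI93}. The shifts are divisible by $\ff$, and they are short enough
that the Archimedean phase does not oscillate. The twist, the weight and
$\Im(s)$ then need no analysis at all. Over $\mathbb{Z}$, a gain from
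treating many intervals together is known \cite{FI93, Sha13}. Burgess's
method has also been used in number fields before, for instance by Hinz
\cite{Hin83}.
\end{remark}

\subsection{Outline of the Paper}
\begin{itemize}
\item In \S\ref{sec:tate} we write the periods as Tate integrals, and in
\S\ref{sec:rec} we prove Theorem \ref{thmA}. The later sections do not depend
on these two.
\item In \S\ref{sec:data} we compute the average over $X$ and the root
number.
\item In \S\ref{sec:char} we prove the character sum estimate.
\item In \S\ref{sec:moment} we deduce Theorem \ref{thmB} and Corollary
\ref{cor}.
\end{itemize}

\subsection{Notation}

For a number field $K$, let $\OO_K$ be its ring of integers, $N_K$ the
absolute norm, and $\CC_K=K^\times\backslash\A_K^\times$. We use the standard
additive character $\psi$, the additive measure with
$\Vol(K\backslash\A_K)=1$, and Tate's multiplicative measure \cite{Tat67}.
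The norm one subgroup of $\CC_K$ then has volume $\kappa_K$. Its dual is
$\widehat{C}_K$, and we extend each element of $\widehat{C}_K$ to a unitary
character of $\CC_K$. We put $\Gamma_{\mathbb{C}}(s)=2(2\pi)^{-s}\Gamma(s)$.

From \S\ref{sec:data} on, we use $\boldsymbol{\Phi}$ to embed
$F\subset\mathbb{R}^d$ and $E\subset\mathbb{C}^d$, with coordinates
$\alpha_1,\dots,\alpha_d$. Boxes and cubes have sides parallel to the axes.
Implied constants may depend on $F$, $\delta$ and $\varepsilon$, and the
small number $\varepsilon>0$ need not be the same at each occurrence.

\section{Tate Integrals in the Critical Strip}\label{sec:tate}

\subsection{The Formula of M\"untz}

For a Schwartz--Bruhat function $f$ on $\A_K$, write $f_t(x)=f(tx)$ and
\[
\sP f=\sum_{a\in K^\times}f(a),\qquad \sI f=\int_{\A_K}f(x)\,dx,\qquad
\sM=\sP-\sI.
\]
Let $\zeta(f,\xi)$ be the continuation of
$\int_{\A_K^\times}f(t)\xi(t)\,d^\times t$. Tate's functional equation
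\cite{Tat67} is $\zeta(f,\xi)=\zeta(\widehat{f},\xi^{-1}|\cdot|)$.

\begin{lemma}\label{lem:muntz}
We have $\sM f_t\ll_f\min(1,|t|^{-1})$. For unitary $\xi$ and $0<\Re(z)<1$,
\[
\zeta(f,\xi|\cdot|^z)=\int_{\CC_K}\sM f_t\;\xi(t)|t|^z\,d^\times t.
\]
\end{lemma}

\begin{proof}
For $|t|\geq1$ the sum $\sP f_t$ decays faster than any power of $|t|$, and
$\sI f_t=|t|^{-1}\sI f$. This gives the bound for $|t|\geq1$. Poisson
summation reads $\sM f_t=|t|^{-1}\sM\big((\widehat{f}\,)_{1/t}\big)$, which
gives it for $|t|\leq1$.

For $\Re(z)>1$, folding the integral onto $\CC_K$ shows that
$\zeta(f,\xi|\cdot|^z)$ equals
\[
\int_{|t|\geq1}\sP f_t\,\xi(t)|t|^zd^\times t
+\int_{|t|\leq1}\sM f_t\,\xi(t)|t|^zd^\times t
+\sI f\int_{|t|\leq1}\xi(t)|t|^{z-1}d^\times t.
\]
The first two integrals are holomorphic for $\Re(z)>0$. The third is
$\kappa_K/(z-1+iy)$ if $\xi=|\cdot|^{iy}$, and is zero otherwise. In both
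cases its continuation to $\Re(z)<1$ is
$-\int_{|t|\geq1}\xi(t)|t|^{z-1}d^\times t$, which turns $\sP$ into $\sM$ in
the first integral.
\end{proof}

These estimates are uniform on bounded sets of Schwartz--Bruhat functions.
We may therefore apply the lemma to a Schwartz--Bruhat function $\Phi$ on
$\A_F^2$ one variable at a time. With $\Phi_{t_1,t_2}(x,y)=\Phi(t_1x,t_2y)$,
we get
\begin{equation}\label{eq:two}
(\sM\otimes\sM)\Phi_{t_1,t_2}\ll_\Phi\min(1,|t_1|^{-1})\min(1,|t_2|^{-1}).
\end{equation}
Moreover, if the quasi-characters $\xi_1,\xi_2$ have exponents in $(0,1)$,
the integral of the left side against $\xi_1(t_1)\xi_2(t_2)$ over $\CC_F^2$
is the continued double Tate integral $\zeta(\Phi;\xi_1,\xi_2)$.

\subsection{Toric Periods of a Godement Section}

Put $\nu=\mu^2\overline{\omega}$ and $\widetilde{\mu}=\mu\circ N_{E/F}$. The
Godement section attached to $\Phi$ is
\begin{equation}\label{eq:god}
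h(g,s)=\mu(\det g)|\det g|^{1/2+s}
\int_{\A_F^\times}\Phi((0,t)g)\,\nu(t)|t|^{1+2s}\,d^\times t.
\end{equation}
We identify $\A_E$ with $\A_F^2$ by $x\mapsto(0,1)\iota(x)$. This carries $E$
to $F^2$, so it preserves the additive measures.

\begin{lemma}\label{lem:periods}
For the section \eqref{eq:god} we have
\begin{align*}
Z(\chi,s)&=\zeta\big(\Phi,\widetilde{\mu}\chi|\cdot|_E^{1/2+s}\big),\\
\Psi(\xi,s,z)&=\zeta\big(\Phi;\ \mu\xi|\cdot|^{1/2+s+z},\
\nu\overline{\mu\xi}|\cdot|^{1/2+s-z}\big).
\end{align*}
The first Tate integral is taken over $E$.
\end{lemma}

\begin{proof}
For the first formula, insert \eqref{eq:god} and merge the integrals over $t$
and $x$. For the second, let $\Phi'$ be the Fourier transform of $\Phi$ in
the second variable, taken against $\overline{\psi}$. Then
\[
W(\diag(y,1),s)=\mu(y)|y|^{1/2+s}
\int_{\A_F^\times}\Phi'(ty,t^{-1})\,\nu(t)|t|^{2s}\,d^\times t.
\]
The substitution $(t_1,t_2)=(ty,t^{-1})$ gives
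\[
\Psi(\xi,s,z)=\zeta\big(\Phi';\ \mu\xi|\cdot|^{1/2+s+z},\
\overline{\nu}\mu\xi|\cdot|^{1/2-s+z}\big).
\]
Now apply the functional equation in the second variable.
\end{proof}

\section{The Reciprocity Formula}\label{sec:rec}

\subsection{An Identity of Distributions}

Let $\sP,\sI,\sM$ refer to $F$, and let $\sM_E$ be the distribution $\sM$ for
$E$. Let $\delta_0$ be evaluation at $0$. Sorting the nonzero points of $F^2$
by their vanishing coordinates gives
\[
\sM_E=\delta_0\otimes\sP+\sP\otimes\delta_0+\sP\otimes\sP-\sI\otimes\sI.
\]
Substituting $\sP=\sM+\sI$ in the third term, we obtain
\begin{equation}\label{eq:key}
\sM_E=\delta_0\otimes\sP+\sP\otimes\delta_0
+\sM\otimes\sI+\sI\otimes\sM+\sM\otimes\sM.
\end{equation}

\subsection{Proof of Theorem \ref{thmA}}

Suppose first that $h$ is given by \eqref{eq:god}. For each term $\mathsf{T}$
of \eqref{eq:key}, put
\[
\langle\mathsf{T}\rangle
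=\int_{\CC_F}\mathsf{T}\Phi_{t,t}\;\nu(t)|t|^{1+2s}\,d^\times t.
\]

\subsubsection{The Degenerate Terms}
Let $0<\Re(s)<1/2$. Unfolding gives
\[
\langle\delta_0\otimes\sP\rangle=h(I_2,s),\qquad
\langle\sP\otimes\delta_0\rangle=h(w,s).
\]
Put $f(y)=\int_{\A_F}\Phi(y,x)\,dx$. Since $(0,t)wn(x)=(t,tx)$, we have
$h^{\Diamond}(I_2,s)=\zeta(f,\nu|\cdot|^{2s})$. On the other hand,
$(\sM\otimes\sI)\Phi_{t,t}=|t|^{-1}\sM f_t$. Lemma \ref{lem:muntz} gives the
first of the formulas
\[
\langle\sM\otimes\sI\rangle=h^{\Diamond}(I_2,s),\qquad
\langle\sI\otimes\sM\rangle=h^{\Diamond}(w,s),
\]
and exchanging the variables of $\Phi$ gives the second.

\subsubsection{The Spectral Terms}
Let $|\Re(s)|<1/2$. For $x\in\CC_E$ and $y\in\CC_F$, define
\begin{align*}
\mathcal{G}(x)&=\widetilde{\mu}(x)|x|_E^{1/2+s}
\int_{\CC_F}\sM_E\Phi_{tx}\;\nu(t)|t|^{1+2s}\,d^\times t,\\
\mathcal{H}(y)&=\mu(y)|y|^{1/2+s}
\int_{\CC_F}(\sM\otimes\sM)\Phi_{ty,t}\;\nu(t)|t|^{1+2s}\,d^\times t.
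\end{align*}
By Lemma \ref{lem:muntz} and \eqref{eq:two}, these integrals converge
absolutely and are holomorphic in $s$, and $\mathcal{H}$ is integrable on
$\CC_F$. The function $\mathcal{G}$ transforms under $\CC_F$ by $\omega$.
Lemmas \ref{lem:muntz} and \ref{lem:periods} give
\[
\int_{\CC_{E/F}}\mathcal{G}(x)\chi(x)\,d^\times x=Z(\chi,s),\qquad
\int_{\CC_F}\mathcal{H}(y)\xi(y)|y|^{ir}\,d^\times y=\Psi(\xi,s,ir).
\]
Both functions are invariant under a compact open subgroup of the finite
ideles. An invariant Archimedean derivative only replaces $\Phi$ by another
Schwartz--Bruhat function. So both are smooth with integrable derivatives,
and Fourier inversion holds pointwise with absolute convergence:
\begin{align*}
\langle\sM_E\rangle&=\mathcal{G}(1)
=\frac{1}{\Vol(\CC_{E/F})}\sum_\chi Z(\chi,s),\\
\langle\sM\otimes\sM\rangle&=\mathcal{H}(1)
=\frac{1}{2\pi\kappa_F}\sum_\xi\int_{\mathbb{R}}\Psi(\xi,s,ir)\,dr.
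\end{align*}
Thus \eqref{eq:key} becomes \eqref{eq:A}, term by term, for $0<\Re(s)<1/2$.
Since $\mathcal{G}(1)$ and $\mathcal{H}(1)$ are holomorphic for
$|\Re(s)|<1/2$, the identity extends to that strip.

\subsubsection{General Sections}
It suffices to treat a section $h$ whose restriction to the standard maximal
compact subgroup is independent of $s$. Let $S$ be a finite set of places
that contains the Archimedean ones and outside which all data are unramified.
Choose a smooth, compactly supported, nonzero function $\phi\geq0$ on
$\prod_{v\in S}(F_v^2\setminus\{0\})$, invariant under the maximal compact
subgroup. Put $\Phi_v=\mathbf{1}_{\OO_v^2}$ for $v\notin S$, and
\[
\Phi_S((0,1)g)=\phi((0,1)g)\,h(g,0)\,\overline{\mu}(\det g)|\det g|^{-1/2}.
\]
The right side depends only on the bottom row of $g$. Evaluating on the
maximal compact subgroup shows that the Godement section of $\Phi$ is
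\[
h(\cdot,s)\cdot L^S(1+2s,\nu)\int_{F_S^\times}\phi(0,t)|t|^{2s}\,d^\times t.
\]
The scalar factor is a nonzero meromorphic function. Dividing by it completes
the proof. \qed

\section{Arithmetic Data}\label{sec:data}

We now work in the setting of \S\ref{sec:introB}. Since $E/F$ is tamely
ramified, $\fd$ is odd and squarefree, and $\OO_E/\fD=\OO_F/\fd$. Through
this identification we regard $(\frac{\cdot}{\fd})$ as a function on $\OO_E$.

\subsection{The Canonical Family}\label{sec:family}

\begin{lemma}\label{lem:gap}
Let $\fc$ be a fractional ideal of $F$, and let
$\alpha\in\fc\OO_E\setminus F$. Then
\begin{equation}\label{eq:gap}
\prod_{j}|2\Im(\alpha_j)|\geq N_F(\fc)D^{1/2}.
\end{equation}
In particular, if $D>4^d$, then $\alpha\OO_E\neq\fc\OO_E$.
\end{lemma}

\begin{proof}
The element $\alpha-\overline{\alpha}$ is nonzero and lies in $\fc\fD$.
Taking norms gives \eqref{eq:gap}, and hence
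$N_E(\alpha)\geq4^{-d}D\,N_E(\fc\OO_E)$.
\end{proof}

The conditions that define $X$ prescribe a character of
$\A_F^\times\widehat{\OO}_E^\times E_\infty^\times$, whose restriction to
$\widehat{\OO}_E^\times$ is the Jacobi symbol. So $X$ is either empty or a
coset of the character group of
$\Cl_{E/F}=\Cl_E/\operatorname{im}(\Cl_F)$.

Suppose that $D>4^d$. By Lemma \ref{lem:gap}, the group
$\A_F^\times\widehat{\OO}_E^\times E_\infty^\times$ meets $E^\times$ only in
$F^\times$. Hence $X$ is nonempty, $\OO_E^\times=\OO_F^\times$, and $\Cl_F$
injects into $\Cl_E$. The class number formulas for $E$ and $F$ then give
\eqref{eq:class}. Only finitely many $E$ have $D\leq4^d$, so in all cases
\begin{equation}\label{eq:size}
|X|\ll D^{1/2}L(1,\eta).
\end{equation}

Theorem \ref{thmB} is trivial if $X$ is empty. Otherwise fix $\chi_0\in X$
and put $\lambda=\widetilde{\mu}\chi_0$, a character of conductor $\ff\fD$.
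As a function on ideals, extended by zero, it satisfies
$\lambda(\fa\OO_E)=\eta(\fa)$ for $\fa\subseteq\OO_F$ prime to $\ff$. For
nonzero $\alpha\in\OO_E$ we have
\begin{equation}\label{eq:value}
\lambda(\alpha\OO_E)=\jac{\alpha}\,\mu_\ff(\alpha\overline{\alpha})
\prod_j\Big(\frac{\overline{\alpha}_j}{|\alpha_j|}\Big)^{2k+1},
\end{equation}
where $\mu_\ff$ is the Dirichlet character modulo $\ff$ attached to $\mu$.

Let $\mathcal{P}$ be the set of nonzero ideals of $\OO_E$ with trivial class
in $\Cl_{E/F}$. Let $\mathcal{P}_0$ consist of the ideals $\fa\OO_E$ with
$\fa\subseteq\OO_F$, and let
$\mathcal{P}_1=\mathcal{P}\setminus\mathcal{P}_0$. For $\Re(s)>1/2$,
orthogonality gives
\begin{equation}\label{eq:average}
\mathcal{L}(s):=\frac{1}{|X|}\sum_{\chi\in X}L(1/2+s,\widetilde{\mu}\chi)
=\sum_{\fA\in\mathcal{P}}\frac{\lambda(\fA)}{N_E(\fA)^{1/2+s}}.
\end{equation}
The terms with $\fA\in\mathcal{P}_0$ add up to $L^{(\ff)}(1+2s,\eta)$.

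\subsection{The Root Number}

Root numbers of canonical characters go back to \cite{Gro80, Roh82}. In view
of Remark \ref{rem:B}, we include the computation.

\begin{lemma}\label{lem:fe}
The function $\gamma(s)\mathcal{L}(s)$ is entire and bounded in vertical
strips, and
$\gamma(s)\mathcal{L}(s)=\epsilon_{\mu,k}\,\gamma(-s)\mathcal{L}(-s)$.
\end{lemma}

\begin{proof}
We have $\lambda(\overline{x})=\overline{\lambda(x)}$, so
$L(s,\overline{\lambda})=L(s,\lambda)$. The absolute discriminant of $E$
times $N_E(\ff\fD)$ is $(DD_FN_F(\ff))^2$. By Hecke's functional equation,
and since $\chi_0$ is arbitrary, it remains to show that $\lambda$ has root
number $\epsilon_{\mu,k}$.

We use the following properties of local root numbers \cite[\S3]{Tat79}. At a
finite place with uniformizer $\varpi$, let the additive character have
conductor $\varpi^{-n}$, and let $\xi$ have conductor exponent $a$. Then
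\[
\epsilon(\mathbf{1})=1,\qquad
\epsilon(\xi)\epsilon(\xi^{-1})=\xi(-1),\qquad
\epsilon(\xi\xi')=\xi'(\varpi)^{n+a}\epsilon(\xi)
\]
for unramified $\xi'$. Root numbers are inductive in degree zero. If $a=1$,
then $\epsilon(\xi)$ is the normalized Gauss sum of $\xi^{-1}(x/c)\psi(x/c)$
over the nonzero residues $x$, for any $c$ of valuation $n+1$.

For a place $v$ of $F$, let $\epsilon_v$ be the product of the root numbers
of $\lambda$ at the places above $v$, taken with respect to $\psi_v\circ\Tr$.
\begin{itemize}
\item If $v\mid\infty$, then $\epsilon(\eta_v)=\pm i$ and
$\epsilon_v=\epsilon(\eta_v)^{2k+1}=(-1)^k\epsilon(\eta_v)$.
\item If $v$ is finite and $v\nmid\fd$, then $E/F$ and $\chi_0$ are
unramified above $v$. With $a$ the conductor exponent of $\mu_v$,
\[
\epsilon_v=\eta_v(\varpi)^{n+a}\,
\frac{\epsilon(\mu_v)\epsilon(\mu_v\eta_v)}{\epsilon(\eta_v)}
=\mu_v(-1)\,\epsilon(\eta_v).
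\]
\item If $v\mid\fd$, the same $c$ and the same residues $x$, all in $F_v$,
serve for both $\lambda$ and $\eta$. Since $\lambda=\eta_v$ on $F_v^\times$
and $\Tr(x/c)=2x/c$, we get $\epsilon_v=\eta_v(2)\epsilon(\eta_v)$.
\end{itemize}
Now multiply over $v$. We have $\prod_v\mu_v(-1)=1$, and
$\prod_v\epsilon(\eta_v)=1$ because $L(s,\eta)=\zeta_E(s)/\zeta_F(s)$.
\end{proof}

\section{Estimates for Character Sums}\label{sec:char}

All the cancellation in Theorem \ref{thmB} comes from Proposition
\ref{prop:burgess} below. Recall that $Q\geq1$ and $q=N_F(\ff)Q^d$. For
$H\geq1$, put
\[
\mathcal{R}(H)=\min\big\{H,\
H^{1/2}q^{1/4}D^{3/16}+HD^{-1/8}+qD^{1/4}\big\}.
\]

\begin{prop}\label{prop:burgess}
Let $\fc\subseteq\OO_F$ be an ideal prime to $\fd$, let $H\geq1$, and define
$R$ by $R^d=HN_F(\fc)$. Let $\rho$ be any function on $\fc/\fc\ff$ with
$|\rho|\leq1$. Let $G$ be a smooth function on $\mathbb{R}^d$, supported in a
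cube of side $O(R)$, whose partial derivatives of order $j$ are $O((Q/R)^j)$
for $0\leq j\leq d+1$. Then, uniformly in $\fc$ and in the position of the
cube,
\[
S:=\sum_{a\in\fc}\jac{a}\rho(a)G(a)\ll(DH)^\varepsilon\,\mathcal{R}(H).
\]
\end{prop}

\subsection{Counting in Boxes}

\begin{lemma}\label{lem:box}
Let $\Lambda$ be a subgroup of $\mathbb{R}^d$ with
$|x_1\cdots x_d|\geq n>0$ for all nonzero $x\in\Lambda$. Then a box of volume
$V$ contains at most $1+V/n$ points of any coset of $\Lambda$.
\end{lemma}

\begin{proof}
Cut the box into $\lfloor V/n\rfloor+1$ equal slabs. Each has volume less
than $n$, so it contains at most one of the points.
\end{proof}

The lemma applies to an ideal $\fa$ of $F$ with $n=N_F(\fa)$. We use it for
all upper bounds on lattice points below.

\subsection{A Fourth Moment}

Put $B=D^{1/4}$ and $\mathcal{B}=\OO_F\cap[-B^{1/d},B^{1/d}]^d$. Then
$|\mathcal{B}|\asymp B$.

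\begin{lemma}\label{lem:fourth}
For any complex numbers $c_b$ with $|c_b|\leq1$,
\[
\sum_{x\in\OO_F/\fd}\Big|\sum_{b\in\mathcal{B}}c_b\jac{x+b}\Big|^4
\ll D^{3/2+\varepsilon}.
\]
\end{lemma}

\begin{proof}
We use Weil's bound \cite[Theorem 11.23]{IK04} in the following case. Over a
finite field of odd order $r$, the sum of the quadratic character over the
values of a monic quartic that is not a square has modulus at most
$3r^{1/2}$.

The left side is at most the sum, over $(b,b',b'',b''')\in\mathcal{B}^4$, of
\begin{equation}\label{eq:complete}
\Big|\sum_{x\in\OO_F/\fd}\jac{(x+b)(x+b')(x+b'')(x+b''')}\Big|.
\end{equation}
The $O(B^2)$ quadruples in which every entry is repeated contribute
$O(B^2D)$. For the others we may assume that $b$ differs from $b',b'',b'''$.
The sum \eqref{eq:complete} factors over the primes $\fp\mid\fd$. If $\fp$
divides none of $b-b'$, $b-b''$, $b-b'''$, then the quartic has a simple root
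modulo $\fp$, and the factor is at most $3N_F(\fp)^{1/2}$. Every other factor
is at most $N_F(\fp)$. So these quadruples contribute
\[
\ll D^{1/2+\varepsilon}\sum_{b\in\mathcal{B}}
\Big(\sum_{b'\in\mathcal{B},\ b'\neq b}N_F\big(\fd+(b-b')\OO_F\big)\Big)^3.
\]
For each $\mathfrak{e}\mid\fd$ there are $O(B/N_F(\mathfrak{e}))$ elements
$b'\neq b$ of $\mathcal{B}$ congruent to $b$ modulo $\mathfrak{e}$. Hence the
inner sum is $O(BD^\varepsilon)$. The total is
$O(B^2D+B^4D^{1/2+\varepsilon})$, as required.
\end{proof}

\subsection{Proof of Proposition \ref{prop:burgess}}

Trivially $S\ll H$. Put $U=H/(qB)$. If $U\ll D^\varepsilon$, then
$H\ll qD^{1/4+\varepsilon}$ and we are done. So we may assume that $U$
exceeds a large constant multiple of $D^\varepsilon$.

\subsubsection{The Shifts}
By Landau's prime ideal theorem, each ideal class of $F$ contains
$\asymp U/\log U$ primes with norm in $(U,2U]$. Only $O(\log D)$ primes
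divide $\fd$. Hence there are $\asymp U/\log U$ primes $\fp\nmid\fd$ with
norm in $(U,2U]$ for which $\fc\ff\fp$ is principal. For each of them,
Dirichlet's unit theorem provides a generator $u$ of $\fc\ff\fp$ with
\begin{equation}\label{eq:u}
|u_j|\asymp\big(N_F(\fc\ff)U\big)^{1/d}=\frac{R}{QB^{1/d}}
\qquad(1\leq j\leq d).
\end{equation}
Let $\mathcal{U}$ be the set of these generators.

For $u\in\mathcal{U}$ and $b\in\mathcal{B}$, the shift $a\mapsto a+ub$
permutes $\fc$ and preserves $\rho$. Averaging over these shifts gives
\[
S=\frac{1}{|\mathcal{U}||\mathcal{B}|}
\sum_{u\in\mathcal{U}}\sum_{a\in\mathcal{A}}\rho(a)\jac{u}
\sum_{b\in\mathcal{B}}\jac{au^{-1}+b}G(a+ub).
\]
Here $u^{-1}$ is the inverse modulo $\fd$. By \eqref{eq:u}, we may take for
$\mathcal{A}$ the set of points of $\fc$ in a cube of side $O(R)$, so that
$|\mathcal{A}|\ll H$.

\subsubsection{Separation of Variables}
By \eqref{eq:u}, the function $y\mapsto G(a+uB^{1/d}y)$ on $\mathbb{R}^d$ has
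bounded derivatives up to order $d+1$. Multiply it by a fixed smooth function
that equals $1$ on $[-1,1]^d$ and is supported in $(-2,2)^d$. Expanding the
product in a Fourier series, we get for $b\in\mathcal{B}$
\[
G(a+ub)=\sum_{m\in\mathbb{Z}^d}c_m(a,u)\,e^{\pi i\,m\cdot b/(2B^{1/d})},
\qquad c_m(a,u)\ll(1+|m|)^{-d-1}.
\]
Let $r(x)$ be the number of $(a,u)\in\mathcal{A}\times\mathcal{U}$ with
$a\equiv xu\pmod{\fd}$. Then
\[
S\ll\frac{\log U}{UB}\,\sup_m\sum_{x\in\OO_F/\fd}r(x)
\Big|\sum_{b\in\mathcal{B}}e^{\pi i\,m\cdot b/(2B^{1/d})}\jac{x+b}\Big|.
\]
Since $\sum_xr(x)\ll HU$, H\"older's inequality and Lemma \ref{lem:fourth}
give
\begin{equation}\label{eq:holder}
S\ll\frac{\log U}{UB}\,(HU)^{1/2}\Big(\sum_xr(x)^2\Big)^{1/4}
D^{3/8+\varepsilon}.
\end{equation}

\subsubsection{The Multiplicities}
The sum $\sum_xr(x)^2$ counts the solutions of $au'\equiv a'u\pmod{\fd}$ with
$a,a'\in\mathcal{A}$ and $u,u'\in\mathcal{U}$. If $u=u'$, then
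$a-a'\in\fc\fd$. There are $O(HU(1+H/D))$ such solutions.

Now fix $u\neq u'$, belonging to primes $\fp\neq\fp'$. The element $au'-a'u$
lies in $\fc^2\ff\fd$ and in a fixed box of volume $O(R^dN_F(\fc\ff)U)$. So
it takes $O(1+HU/D)$ values. If $(a,a')$ and $(\tilde a,\tilde a')$ give the
same value, then
\[
(a-\tilde a)\fp'=(a'-\tilde a')\fp\subseteq\fc\fp,
\]
and hence $a-\tilde a\in\fc\fp$. Also $a$ and the value determine $a'$. Since
$U\leq H$, each value therefore occurs $O(H/U)$ times. Summing over the
$O(U^2)$ pairs $(u,u')$, we find
\[
\sum_xr(x)^2\ll HU(1+HU/D).
\]
With this, \eqref{eq:holder} becomes
$S\ll(DH)^\varepsilon\big(H^{3/4}U^{-1/4}D^{1/8}+HD^{-1/8}\big)$.
Substituting $U=H/(qD^{1/4})$ completes the proof. \qed

\section{The First Moment}\label{sec:moment}

Write $s=\sigma+it$ with $|\sigma|\leq\delta$, and put
\[
C=Dq,\qquad \Delta=D^{-1/16}q^\beta,\qquad A(\sigma)=C^{-\sigma}D^{|\sigma|}.
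\]
The function $\mathcal{R}(H)$ is increasing, and $\mathcal{R}(H)/H$ is
nonincreasing. Moreover,
\begin{equation}\label{eq:Delta}
D^{-1/2}\mathcal{R}(C^{1/2})
\ll q^{1/2}D^{-1/16}+\min\{q^{1/2},\,qD^{-1/4}\}\ll\Delta.
\end{equation}
Indeed, the minimum is at most
$(q^{1/2})^{3/4}(qD^{-1/4})^{1/4}=q^{5/8}D^{-1/16}$, and it is
$O(q^{1/2}D^{-1/16})$ when $q\ll D^{3/8}$. We also note that
\begin{equation}\label{eq:Asigma}
Y^{-\sigma}\leq A(\sigma)\qquad\text{for } q\leq Y\leq CD.
\end{equation}

\subsection{Dyadic Sums}

\begin{lemma}\label{lem:dyadic}
Let $g$ be smooth and supported in $[1/2,2]$, with $g^{(j)}\ll1$ for
$0\leq j\leq d+1$. For $Y\geq1$ and $\ell\in\{0,1\}$, put
\[
S_\ell=\sum_{\fA\in\mathcal{P}_\ell}
\lambda(\fA)N_E(\fA)^{-it}g\big(N_E(\fA)/Y\big).
\]
Then
\[
S_0\ll(DY)^\varepsilon\,\mathcal{R}(Y^{1/2}),\qquad
S_1\ll(DY)^\varepsilon\,(Y/D)^{1/2}\,\mathcal{R}(Y^{1/2}).
\]
\end{lemma}

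\begin{proof}
Let $H=Y^{1/2}$. If $D\leq4^d$, then $\mathcal{R}(H)\asymp H$, and the
trivial bounds $S_0\ll H$ and $S_1\ll Y^{1+\varepsilon}$ suffice.

Suppose that $D>4^d$. Let $\fc$ run over integral representatives of $\Cl_F$
that are prime to $\fd\ff$. By Lemma \ref{lem:gap}, each $\fA\in\mathcal{P}$
equals $\alpha\fc^{-1}\OO_E$ for a unique $\fc$ and a nonzero
$\alpha\in\fc\OO_E$ that is unique modulo $\OO_F^\times$. It lies in
$\mathcal{P}_0$ exactly when $\alpha\in\fc$.

By the unit theorem we can fix a smooth function $\phi$ on
$\mathbb{R}_{>0}^d$, invariant under scalars and compactly supported modulo
scalars, such that $\sum_{u\in\OO_F^\times}\phi(|u_1|y_1,\dots,|u_d|y_d)=1$.
Fix $\fc$, put $R^d=HN_F(\fc)$, and define on $\mathbb{C}^d$
\[
G_\fc(\alpha)=\phi(|\alpha_1|,\dots,|\alpha_d|)\,
g\Big(\prod_j\frac{|\alpha_j|^2}{R^2}\Big)
\prod_j\Big(\frac{\overline{\alpha}_j}{|\alpha_j|}\Big)^{2k+1}
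|\alpha_j|^{-2it}.
\]
On its support $|\alpha_j|\asymp R$ for every $j$. Its partial derivatives of
order $m\leq d+1$ are therefore $O((Q/R)^m)$. By \eqref{eq:value}, the
contribution of $\fc$ to $S_0+S_1$ is, up to a factor of modulus one,
\[
\sum_{\alpha\in\fc\OO_E}\jac{\alpha}\,\mu_\ff(\alpha\overline{\alpha})\,
G_\fc(\alpha).
\]

Split this sum into cosets $\alpha^*+\fc$. The coset $\fc$ belongs to $S_0$,
and the others belong to $S_1$. By \eqref{eq:gap} and Lemma \ref{lem:box},
applied to the imaginary parts, only $O(HD^{-1/2})$ nonzero cosets meet the
support of $G_\fc$. Since $\fc$ maps onto $\OO_E/\fD$, we may choose
$\alpha^*\in\fD$. The sum over $\alpha^*+\fc$ is then the sum in Proposition
\ref{prop:burgess}, with
\[
\rho(a)=\mu_\ff\big(N_{E/F}(\alpha^*+a)\big),\qquad
G(a)=G_\fc(\alpha^*+a).
\]
Both bounds follow.
\end{proof}

\subsection{The Approximate Functional Equation}

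In the half-plane $\Re(z)\geq1/2$ we have
$\Gamma'(z)/\Gamma(z)=\log z+O(1)$. Integrate this from $k+1+s$, first
horizontally and then vertically. For bounded $\Re(z)\geq-1/2-\sigma$, this
gives
\begin{equation}\label{eq:gamma}
\gamma(s+z)/\gamma(s)\ll C^{\Re(z)}e^{O(|\Im(z)|)}.
\end{equation}
Define
\[
V_s(y)=\frac{1}{2\pi i}\int_{(2)}\frac{\gamma(s+z)}{\gamma(s)}\,
y^{-z}e^{z^2}\frac{dz}{z},\qquad
\mathcal{J}(s)=\sum_{\fA\in\mathcal{P}}
\frac{\lambda(\fA)\,V_s(N_E(\fA))}{N_E(\fA)^{1/2+s}}.
\]
Move the contour to $\Re(z)=-1/2-\sigma$ or to $\Re(z)=m$. For fixed
$j\geq0$ and $m\geq1$, we obtain
\begin{equation}\label{eq:V}
(y\partial_y)^j\big(V_s(y)-1\big)\ll(y/C)^{1/2+\sigma},\qquad
(y\partial_y)^jV_s(y)\ll(1+y/C)^{-m}.
\end{equation}
Next, move the integral of $\gamma(s+z)\mathcal{L}(s+z)e^{z^2}/z$ from
$\Re(z)=2$ to $\Re(z)=-2$. Lemma \ref{lem:fe} and \eqref{eq:average} give
\begin{equation}\label{eq:afe}
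\mathcal{L}(s)=\mathcal{J}(s)
+\epsilon_{\mu,k}\frac{\gamma(-s)}{\gamma(s)}\,\mathcal{J}(-s).
\end{equation}

\begin{lemma}\label{lem:J}
We have
$\mathcal{J}(s)=L^{(\ff)}(1+2s,\eta)+O\big(C^\varepsilon A(\sigma)\Delta\big)$.
\end{lemma}

\begin{proof}
We first extract the main term from a sum that is longer by a factor $D$:
\begin{multline*}
\sum_{\fA\in\mathcal{P}_0}
\frac{\lambda(\fA)\,V_s(N_E(\fA)/D)}{N_E(\fA)^{1/2+s}}\\
=\frac{1}{2\pi i}\int_{(2)}L^{(\ff)}(1+2s+2z,\eta)
\frac{\gamma(s+z)}{\gamma(s)}D^ze^{z^2}\frac{dz}{z}.
\end{multline*}
Move the contour to $\Re(z)=-1/2-\sigma$. The only pole crossed is at $z=0$,
with residue $L^{(\ff)}(1+2s,\eta)$. On the new line we use the convexity
bound \cite[\S5.2]{IK04}
\[
L^{(\ff)}(iy,\eta)\ll N_F(\ff)^\varepsilon
\big(D(1+|y|)^d\big)^{1/2+\varepsilon}\qquad(y\in\mathbb{R}).
\]
By \eqref{eq:gamma} and \eqref{eq:Asigma}, the remaining integral is
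\[
\ll(CD)^{-1/2-\sigma}C^{1/2+\varepsilon}
\leq C^\varepsilon A(\sigma)D^{-1/2}.
\]

It remains to bound the two sums
\[
\sum_{\fA\in\mathcal{P}_1}
\frac{\lambda(\fA)\,V_s(N_E(\fA))}{N_E(\fA)^{1/2+s}},\qquad
\sum_{\fA\in\mathcal{P}_0}
\frac{\lambda(\fA)\big[V_s(N_E(\fA))-V_s(N_E(\fA)/D)\big]}{N_E(\fA)^{1/2+s}}.
\]
Insert a smooth dyadic partition of unity $N_E(\fA)\asymp Y$. By
\eqref{eq:V}, the pieces with $Y>C^{1+\varepsilon}$ in the first sum, and
those with $Y>DC^{1+\varepsilon}$ in the second, contribute $O(C^{-100})$. To
the $O(C^\varepsilon)$ remaining pieces we apply Lemma \ref{lem:dyadic},
omitting factors $C^\varepsilon$.

A piece of the first sum is $\ll Y^{-\sigma}D^{-1/2}\mathcal{R}(Y^{1/2})$. If
$Y\geq q$, this is $\ll A(\sigma)\Delta$ by \eqref{eq:Delta} and
\eqref{eq:Asigma}. If $Y<q$, it is at most
$q^{1/2-\sigma}D^{-1/2}\leq A(\sigma)\Delta$, because $\mathcal{R}(H)\leq H$.

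In the second sum, the bracket and its derivatives under $y\partial_y$ are
$\ll\min(1,Y/C)^{1/2+\sigma}$, by \eqref{eq:V}. With $Y_1=\max(Y,C)$, a piece
is therefore
\[
\ll Y_1^{-1/2-\sigma}\mathcal{R}(Y_1^{1/2})
\ll A(\sigma)\,C^{-1/2}\mathcal{R}(C^{1/2})\ll A(\sigma)\Delta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thmB} and Corollary \ref{cor}}

Since $|\gamma(-s)|=|\gamma(s-2\sigma)|$, the bound \eqref{eq:gamma} gives
$\gamma(-s)/\gamma(s)\ll C^{-2\sigma}$. Also
\[
C^{-2\sigma}A(-\sigma)=A(\sigma)\leq D^{2\delta}q^\delta.
\]
Applying Lemma \ref{lem:J} at $s$ and at $-s$ in \eqref{eq:afe}, we obtain
\begin{multline}\label{eq:final}
\mathcal{L}(s)=L^{(\ff)}(1+2s,\eta)
+\epsilon_{\mu,k}\frac{\gamma(-s)}{\gamma(s)}L^{(\ff)}(1-2s,\eta)\\
+O\big(D^{-1/16+2\delta+\varepsilon}q^{\beta+\delta+\varepsilon}\big).
\end{multline}
Theorem \ref{thmB} follows on multiplying by $|X|$ and using \eqref{eq:size}.

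For Corollary \ref{cor}, take $\delta=\varepsilon$. The first formula is
\eqref{eq:final} at $s=0$. For the second, differentiate \eqref{eq:final} at
$s=0$. The error is holomorphic in $s$, so Cauchy's estimate on the circle
$|s|=\varepsilon$ bounds its derivative. \qed

\end{document}
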